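\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakx}{\mathbf{x}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\CRB}{\mathrm{CRB}}

\begin{document}

\title[A generalized Freiheitssatz]{A generalized Freiheitssatz for graded associative, dendriform and Rota-Baxter algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

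\begin{abstract}
We solve Lyndon's problem for graded associative algebras, dendriform dialgebras, dendriform trialgebras and Rota-Baxter algebras, over an arbitrary field. If such an algebra has $n$ generators and $m<n$ homogeneous relations, then some $n-m$ of the generators freely generate a free subalgebra. For commutative Rota-Baxter algebras of nonzero weight we prove the same with arbitrary relations. We first represent Rota-Baxter words by sums of Frobenius powers, which reduces the Rota-Baxter case to Krull's height theorem. We then reach the other structures through their enveloping Rota-Baxter algebras.
\end{abstract}

\maketitle

\noindent
{\bf Keywords:} Freiheitssatz, graded algebra, Rota-Baxter algebra, dendriform algebra, enveloping algebra, Frobenius map.

\section{Introduction}

A commutative algebra with $n$ generators and $m<n$ relations without constant terms contains a polynomial algebra on $n-m$ of its generators. This is a consequence of Krull's height theorem. The purpose of this paper is to prove the corresponding statement for graded noncommutative algebras, with and without a Rota-Baxter operator.
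\medskip

For groups, the case of one relation is the Freiheitssatz of Magnus~\cite{Mag}. Lyndon asked whether, in a group with $n$ generators and $m<n$ relations, some $n-m$ of the generators always freely generate a free subgroup. Romanovskii~\cite{Rom} proved this, and his theorem is known as the {\bf generalized Freiheitssatz}. Wilson~\cite{Wi1,Wi2} showed that the $n-m$ elements can be chosen from any generating set. For Lie algebras, the case of one relation is due to Shirshov~\cite{Sh} and the general case to Kharlampovich~\cite{Kh}.

The proofs in~\cite{Wi1,Wi2} repeatedly form abelian extensions, and use the fact that the group algebras or enveloping algebras involved still embed in skew fields. This has no direct analog for associative algebras, where an abelian extension creates nilpotent elements. Makar-Limanov~\cite{ML} treated one associative relation in characteristic zero by solving it in a suitable skew field. See~\cite{KMRY,RV,YSY} for the problem in positive characteristic and a related problem on ranks of matrices, and~\cite{KMU,MU} for one-relator right-symmetric and Poisson algebras. For several relations, Smoktunowicz~\cite{Sm} found free subalgebras of rank two in certain Golod-Shafarevich algebras. We know of no earlier theorem that finds $n-m$ free elements among the generators of an associative algebra with $m\geq 2$ arbitrary homogeneous relations.
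\smallskip

A Rota-Baxter algebra of weight $\lambda$ is an associative algebra together with a linear operator $R$ such that
\begin{equation}
R(u)R(v)=R\big(R(u)v+uR(v)+\lambda uv\big)
\label{eq:RB}
\end{equation}
for all $u$ and $v$. These algebras go back to Baxter~\cite{Ba} and Rota~\cite{Ro}. By the results of Aguiar~\cite{Ag} and Ebrahimi-Fard~\cite{EF}, they give rise to the dendriform dialgebras of Loday~\cite{Lo} and the dendriform trialgebras of Loday and Ronco~\cite{LR}. Ebrahimi-Fard and Guo~\cite{EG} constructed the free Rota-Baxter algebra on a basis of bracketed words. They used it to build enveloping Rota-Baxter algebras, and showed that free dendriform algebras embed in free Rota-Baxter algebras. We know of no Freiheitssatz for Rota-Baxter or dendriform algebras, even for one relation.
\smallskip

Our approach rests on the construction in~\cite{EG}. An algebra and its enveloping Rota-Baxter algebra have the same presentation, and the corresponding free objects are contained one in the other. So it is enough to solve Lyndon's problem for Rota-Baxter algebras, where the basis of words is available.

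In Section~\ref{sec:free} we attach a Rota-Baxter algebra to each complete local ring over a finite field. Both its product and its operator are built from the Frobenius map, so a homogeneous relation becomes a single commutative power series. We use the basis of words to show that these algebras detect every nonzero element of the free Rota-Baxter algebra (Theorem~\ref{thm:detect}). The idea of replacing a generic endomorphism by a large power of the Frobenius map, in order to apply commutative dimension theory, is borrowed from Hrushovski's work on difference equations~\cite{Hr}.

In Section~\ref{sec:RB} we prove the generalized Freiheitssatz, in Wilson's form, for graded Rota-Baxter algebras of any weight (Theorem~\ref{thm:main}). We also prove it for all commutative Rota-Baxter algebras of nonzero weight (Theorem~\ref{thm:comm}).

In Section~\ref{sec:dend} we deduce it for graded associative algebras, dendriform dialgebras and dendriform trialgebras (Theorem~\ref{thm:dend}). We then apply it to Lie superalgebras, restricted Lie algebras and the homology of loop spaces.

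The number $n-m$ is optimal, as the relations $x_1=\dots=x_m=0$ show. In the noncommutative cases our proof needs homogeneous relations, and we do not settle the problem for inhomogeneous ones.
\medskip

\noindent
{\bf Notations:} Throughout, $\bfk$ is a field of any characteristic and $\NN=\{0,1,2,\dots\}$. Rota-Baxter algebras and associative algebras given by presentations are nonunitary. A family $Z$ of elements of an algebra is called {\bf free} if the natural map from the free algebra on $Z$, in the category under discussion, is injective. The facts that we use from commutative algebra can be found in~\cite{Mat}.

\section{Free Rota-Baxter algebras and the Frobenius map}
\label{sec:free}

We recall the basis of a free Rota-Baxter algebra in \S\ref{ss:words}. The representations of this algebra are defined in \S\ref{ss:frob}, and their main property is proved in \S\ref{ss:proofdetect}.

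\subsection{Rota-Baxter words}
\label{ss:words}

\begin{defn}
Let $X$ be a finite set. A {\bf Rota-Baxter word} on $X$ is a nonempty string in the elements of $X$ and the symbols $\lc$ and $\rc$, in which the brackets are balanced and neither $\lc\,\rc$ nor $\rc\,\lc$ occurs.
\end{defn}

The following is the result of~\cite[\S2]{EG} applied to a tensor algebra.

\begin{theorem} {\bf (Ebrahimi-Fard and Guo)}
Let $\Lambda$ be a commutative unitary ring and $\lambda\in\Lambda$. The free Rota-Baxter $\Lambda$-algebra $\RB(X)$ of weight $\lambda$ on $X$ has the Rota-Baxter words as a basis. Here concatenation is read as the product and $\lc\ \rc$ as the operator. The structure constants are integer polynomials in $\lambda$ that do not depend on $\Lambda$.
\label{thm:basis}
\end{theorem}

Put $\epsilon=1$ if $\lambda=0$ and $\epsilon=0$ if $\lambda\neq0$. Give each $x\in X$ a {\bf degree} $(d_x,e_x)\in\NN^2$ with $d_x\geq1$, and give each pair of brackets the degree $(0,\epsilon)$. The degree of a word is the sum of the degrees of its letters and its pairs of brackets. Since Eq.~(\ref{eq:RB}) is homogeneous, this defines a grading on $\RB(X)$.

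For example, let $\lambda\neq0$ and let all generators have degree $(1,0)$. Then an element is homogeneous when all its words have the same number of letters, whatever their numbers of brackets.

Let $\frakx$ be a word with the sequence of letters $\xi=(\xi_1,\dots,\xi_L)$. Each pair of brackets encloses a nonempty interval $I\subseteq\{1,\dots,L\}$ of positions. Let $\mu_\frakx(I)$ be the number of pairs of brackets that enclose exactly $I$. Then $\frakx$ is determined by $\xi$ and $\mu_\frakx$.

Call a set of intervals {\bf separated} if any two of its members are either nested, or disjoint and not adjacent. Since $\rc\,\lc$ does not occur in $\frakx$, the intervals with $\mu_\frakx(I)>0$ form a separated set. Let $\mathbf 1_I\in\mathbb R^L$ be the indicator vector of $I$.

\begin{lemma}
A vector $v\in\mathbb R^L$ has at most one expression $v=\sum_I n_I\mathbf 1_I$ in which all $n_I\geq0$ and the set $\{I\mid n_I>0\}$ is separated.
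\label{lem:unique}
\end{lemma}

\begin{proof}
Take such an expression and let $t\geq0$. The set $\{l\mid v_l>t\}$ is the union of the intervals $I$ such that
$$ n_I>0,\qquad \sum_{J\supsetneq I}n_J\leq t<\sum_{J\supseteq I}n_J.$$
These intervals are pairwise disjoint and not adjacent, so they are the maximal intervals of $\{l\mid v_l>t\}$. Thus $n_I$ is the measure of the set of those $t\geq 0$ for which $I$ is a maximal interval of $\{l\mid v_l>t\}$. This depends only on $v$.
\end{proof}

\subsection{The Rota-Baxter algebra of a complete local ring}
\label{ss:frob}

Let $\FF$ be a finite field and $\lambda\in\FF$. Put $\kappa=\lambda$ if $\lambda\neq0$ and $\kappa=1$ if $\lambda=0$. Fix a power $q>1$ of $|\FF|$ and an integer $E\geq1$.

Let $\calo$ be a complete noetherian local $\FF$-algebra with maximal ideal $\frakm$. Then $\tau(a)=a^q$ is a continuous $\FF$-algebra endomorphism of $\calo$. Define
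$$ \cala(\calo)=\bigoplus_{d\geq1,\ e\geq0}\frakm\,T^dS^e,$$
where $T$ and $S$ are symbols, with the product and the operator
\begin{align}
(aT^dS^e)(a'T^{d'}S^{e'})&=a\,\tau^{Ed+e}(a')\,T^{d+d'}S^{e+e'},
\label{eq:prod}\\
R(aT^dS^e)&=\kappa\sum_{i\geq1}\tau^i(a)\,T^dS^{e+\epsilon}.
\label{eq:op}
\end{align}
The series converges because $\tau^i(a)\in\frakm^{q^i}$.

\begin{prop}
The pair $(\cala(\calo),R)$ is a graded Rota-Baxter algebra of weight $\lambda$. A local $\FF$-algebra homomorphism $\calo\to\calo'$ induces a homomorphism $\cala(\calo)\to\cala(\calo')$ of Rota-Baxter algebras.
\label{pp:model}
\end{prop}

\begin{proof}
The product is that of a skew semigroup algebra and so is associative. Let $u=aT^dS^e$ and $v=a'T^{d'}S^{e'}$, and put $c_{ij}=\tau^i(a)\,\tau^{j+Ed+e}(a')$. We omit the common monomial in $T$ and $S$.

If $\lambda\neq0$, then $R(u)R(v)=\lambda^2\sum_{i,j\geq1}c_{ij}$. The parts of this sum with $i>j$, $i<j$ and $i=j$ are $R(R(u)v)$, $R(uR(v))$ and $\lambda R(uv)$ respectively.

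If $\lambda=0$, then the additional factor $S$ in $R(u)$ gives $R(u)R(v)=\sum_{i\geq1,\,j\geq2}c_{ij}$. The parts with $i\geq j$ and $i<j$ are $R(R(u)v)$ and $R(uR(v))$ respectively.

Finally, a local homomorphism is continuous and commutes with $\tau$.
\end{proof}

Let $\FF[[a_X]]$ be the ring of power series in commuting variables $a_x$, $x\in X$. By the freeness of $\RB(X)$ over $\FF$, there is a graded homomorphism
$$\theta:\RB(X)\to\cala(\FF[[a_X]]),\qquad x\mapsto a_xT^{d_x}S^{e_x}.$$
For a homogeneous $g$ of degree $(d,e)$, write $\theta(g)=\widehat g\,T^dS^e$. Thus $\widehat g$ is one commutative power series without constant term, and it involves only the variables whose letters occur in $g$.

\begin{exam}
Let $\lambda=1$ and let $x,y$ have degree $(1,0)$. For $g=\lc x\rc y-yx$ we have
$$\widehat g=\sum_{i\geq1}a_x^{q^i}a_y^{q^E}-a_ya_x^{q^E}.$$
\end{exam}

The main result of this section is the following theorem. Its proof occupies the next subsection.

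\begin{theorem}
Let $g\in\RB(X)$ be homogeneous and nonzero. Then $\widehat g\neq0$ whenever $q$ and $E$ are large enough.
\label{thm:detect}
\end{theorem}

\subsection{The proof of Theorem~\ref{thm:detect}}
\label{ss:proofdetect}

We first record the exponents of $\tau$ in a generating series. Let $\frakx$ be a word with letters $\xi=(\xi_1,\dots,\xi_L)$. For $1\leq l\leq L$, put
$$ p_l=\sum_{l'<l}d_{\xi_{l'}},\qquad
c_l=\sum_{l'<l}e_{\xi_{l'}}+\epsilon\sum_{\max I<l}\mu_\frakx(I).$$
Write $z_I=\prod_{l\in I}z_l$ and define
$$ M_\frakx=z_1^{c_1}\cdots z_L^{c_L}\prod_I\Big(\frac{\kappa z_I}{1-z_I}\Big)^{\mu_\frakx(I)}\in\FF[[z_1,\dots,z_L]].$$
This series does not depend on $q$ or $E$. Similar rational functions appear in Chapoton's operad of moulds~\cite{Ch}.

For $\bfu=(u_1,\dots,u_L)\in\NN^L$, define the monomial
$$ a(\xi,\bfu)=\prod_{l=1}^L a_{\xi_l}^{\,q^{Ep_l+u_l}}.$$
Then
\begin{equation}
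\widehat\frakx=\sum_{\bfu\in\NN^L}\big(\text{coefficient of $z^\bfu$ in }M_\frakx\big)\,a(\xi,\bfu).
\label{eq:mould}
\end{equation}
This follows by induction on the length of the string $\frakx$. Indeed, by Eq.~(\ref{eq:prod}), placing a word of degree $(d,e)$ to the left of a letter raises the exponent of $\tau$ on that letter by $Ed+e$. By Eq.~(\ref{eq:op}), a pair of brackets around $I$ multiplies the generating series by $\kappa\sum_{i\geq1}z_I^i$.

\begin{lemma}
For a fixed sequence of letters $\xi$, the series $M_\frakx$ are linearly independent over $\FF$.
\label{lem:indep}
\end{lemma}

\begin{proof}
Suppose that $\sum_\frakx\gamma_\frakx M_\frakx=0$, where the sum is finite and nonempty and all $\gamma_\frakx\neq0$. Among these words choose $\frakx_0$ for which $\mu:=\mu_{\frakx_0}$ is maximal in the pointwise order. Let $\mathcal I=\{I\mid\mu(I)>0\}$ and $v=\sum_{I\in\mathcal I}\mathbf 1_I$. Multiply the relation by
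$$\prod_{I\in\mathcal I}(1-z_I)^{\mu(I)-1}.$$

The term of $\frakx_0$ becomes $\gamma z^s\prod_{I\in\mathcal I}(1-z_I)^{-1}$ for some $\gamma\neq0$ and $s\in\NN^L$. By Lemma~\ref{lem:unique}, its coefficient of $z^{s+Nv}$ is $\gamma$ for every $N\in\NN$.

Now let $\frakx\neq\frakx_0$ be another word in the relation. By the maximality of $\mu$, there is $I_0\in\mathcal I$ with $\mu_\frakx(I_0)<\mu(I_0)$. So the term of $\frakx$ becomes a polynomial divided by a product of powers of the $1-z_I$, where $I$ runs over the separated set
$$\mathcal J=\{I\mid\mu_\frakx(I)>0,\ I\neq I_0\}.$$
The exponents that occur in this term therefore lie within a bounded distance of the closed cone $C$ spanned by the $\mathbf 1_I$, $I\in\mathcal J$. By Lemma~\ref{lem:unique}, $v\notin C$. Hence the distance from $s+Nv$ to $C$ tends to infinity with $N$, and $z^{s+Nv}$ does not occur in this term for large $N$.

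Comparing the coefficients of $z^{s+Nv}$ gives $\gamma=0$, a contradiction.
\end{proof}

\begin{lemma}
Let $\xi$ and $\xi'$ be sequences of fewer than $q$ letters. Suppose that $a(\xi,\bfu)=a(\xi',\bfu')$ and that all entries of $\bfu$ are less than $E$. Then $\xi=\xi'$ and $\bfu=\bfu'$.
\label{lem:digits}
\end{lemma}

\begin{proof}
The exponent of each variable is a sum of fewer than $q$ powers of $q$. By the uniqueness of expansions in base $q$, the multisets of pairs
$$\{(\xi_l,\,Ep_l+u_l)\}_l\quad\text{and}\quad\{(\xi'_l,\,Ep'_l+u'_l)\}_l$$
are equal. In particular $\xi$ and $\xi'$ have the same length.

Assume that $\xi_i=\xi'_i$ and $u_i=u'_i$ for $i<l$. Then $p_l=p'_l$, and we may remove the first $l-1$ pairs from both multisets. We have $Ep_l+u_l<E(p_l+1)$, while $Ep'_i+u'_i\geq E(p_l+1)$ for $i>l$. So the $l$-th pair of the first multiset is the $l$-th pair of the second. The lemma follows by induction.
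\end{proof}

We can now prove Theorem~\ref{thm:detect}. Write $g=\sum\gamma_\frakx\frakx$. For a sequence of letters $\xi$, let $M_\xi$ be the sum of the $\gamma_\frakx M_\frakx$ over the words with letters $\xi$. By Lemma~\ref{lem:indep}, there are $\xi$ and $\bfu$ such that the coefficient $\gamma$ of $z^\bfu$ in $M_\xi$ is nonzero. Let $q$ exceed the number of letters in every word of $g$, and let $E$ exceed all entries of $\bfu$. By Eq.~(\ref{eq:mould}) and Lemma~\ref{lem:digits}, the coefficient of $a(\xi,\bfu)$ in $\widehat g$ is $\gamma$. So $\widehat g\neq0$. \qed

\section{The generalized Freiheitssatz for Rota-Baxter algebras}
\label{sec:RB}

\subsection{The graded case}

A {\bf Rota-Baxter ideal} is an ideal that is stable under the operator. The following is our main result. It will be proved in \S\ref{ss:proofmain}.

\begin{theorem}
Let $\lambda\in\bfk$ and $|X|=n$. Let $A$ be the quotient of $\RB(X)$ by the Rota-Baxter ideal generated by homogeneous elements $f_1,\dots,f_m$, where $m<n$.
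\begin{enumerate}
\item
Every finite family $Y$ of homogeneous elements that generates $A$ as a Rota-Baxter algebra contains a free subfamily of $n-m$ elements. In particular, some $n-m$ elements of $X$ are free in $A$.
\label{it:gen}
\item
Let $Z$ be a family of $n-m$ homogeneous elements of $A$. If each $x\in X$ has a power in the Rota-Baxter ideal generated by $Z$, then $Z$ is free.
\label{it:par}
\end{enumerate}
\label{thm:main}
\end{theorem}

\subsection{Analytically independent coordinates}

We need the following standard fact, for which we include a proof.

\begin{lemma}
Let $\FF$ be a finite field, $Y$ a finite set and $Q$ a prime ideal of $\FF[[a_Y]]$. If $\dim\FF[[a_Y]]/Q\geq r$, then there is a subset $Z\subseteq Y$ with $|Z|=r$ and $Q\cap\FF[[a_Z]]=0$.
\label{lem:coord}
\end{lemma}

\begin{proof}
The height $h$ of $Q$ is at most $|Y|-r$. Let $K$ be the fraction field of $\FF[[a_Y]]/Q$. For a series $g$, let $\nabla g\in K^Y$ be the vector of its partial derivatives modulo $Q$.

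The localization of $\FF[[a_Y]]$ at $Q$ is regular of dimension $h$. So there are $g_1,\dots,g_h\in Q$ such that each $g\in Q$ satisfies $sg=\sum_i s_ig_i$ for some series $s\notin Q$ and $s_1,\dots,s_h$. Differentiating shows that $\nabla g$ lies in the span $W$ of $\nabla g_1,\dots,\nabla g_h$. Choose at most $h$ coordinates onto which $W$ projects injectively, and let $Z$ consist of $r$ of the remaining coordinates.

Put $Q_0=Q\cap\FF[[a_Z]]$. For $g\in Q_0$, the vector $\nabla g\in W$ is supported on $Z$ and hence is zero. Thus the prime ideal $Q_0$ is stable under all partial derivatives.

Let $p$ be the characteristic of $\FF$. Since $\FF$ is perfect, each $g\in Q_0$ can be written as
$$ g=\sum_{\alpha\in\{0,\dots,p-1\}^Z}a^\alpha g_\alpha^p,\qquad g_\alpha\in\FF[[a_Z]].$$
We claim that all $g_\alpha$ lie in $Q_0$. Otherwise take $\alpha$ maximal in the pointwise order with $g_\alpha\notin Q_0$. Applying $\partial^\alpha$ to $g$ gives $\alpha!\,g_\alpha^p\in Q_0$. This is impossible since $\alpha!\neq0$ in $\FF$ and $Q_0$ is prime.

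Hence $Q_0\subseteq Q_0^2$, and $Q_0=0$ by Nakayama's lemma.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
\label{ss:proofmain}

(\ref{it:gen}). Let $\mathfrak a$ be the Rota-Baxter ideal generated by the $f_i$. It is homogeneous. Regard $Y$ as a set of symbols with degrees $(d_y,e_y)$. Choosing homogeneous representatives gives a graded homomorphism $\rho:\RB(Y)\to\RB(X)$. Since $Y$ generates $A$, for each $x\in X$ there is $h_x\in\RB(Y)$, homogeneous of the same degree as $x$, with
\begin{equation}
x-\rho(h_x)\in\mathfrak a.
\label{eq:gen}
\end{equation}
Suppose that the assertion is false. Then for each $Z\subseteq Y$ with $|Z|=n-m$ there is a nonzero homogeneous $g_Z\in\RB(Z)$ with
\begin{equation}
\rho(g_Z)\in\mathfrak a.
\label{eq:rel}
\end{equation}

{\bf Step 1: reduction to a finite field.} Each of the finitely many memberships (\ref{eq:gen}) and (\ref{eq:rel}) is expressed by an identity. The identity writes the element as a finite linear combination of elements obtained from the $f_i$ by multiplying by words and applying the operator. Let $\Lambda$ be the subring of $\bfk$ generated by
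\begin{itemize}
\item the coefficients in these identities and in the $f_i$, $\rho(y)$, $h_x$ and $g_Z$;
\item the inverse of one nonzero coefficient of each $g_Z$;
\item $\lambda$ and $\lambda^{-1}$, if $\lambda\neq0$.
\end{itemize}
By Theorem~\ref{thm:basis}, the identities hold over $\Lambda$ and can be reduced modulo a maximal ideal of $\Lambda$. As $\Lambda$ is a finitely generated ring, the residue field $\FF$ is finite. The reduction preserves degrees, the value of $\epsilon$ and the condition $g_Z\neq0$. So we may assume that (\ref{eq:gen}) and (\ref{eq:rel}) hold over $\FF$.

By Theorem~\ref{thm:detect}, we can fix $q$ and $E$ such that
\begin{equation}
0\neq\widehat{g_Z}\in\FF[[a_Z]]\quad\text{for all }Z.
\label{eq:nonzero}
\end{equation}

{\bf Step 2: a solution of the relations.} The $m$ series $\widehat{f_1},\dots,\widehat{f_m}\in\FF[[a_X]]$ have no constant terms. Let $P$ be a minimal prime over the ideal that they generate. By Krull's height theorem, the complete local domain $\calo=\FF[[a_X]]/P$ satisfies
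$$\dim\calo\geq n-m.$$
Let $\overline\theta:\RB(X)\to\cala(\calo)$ be the composition of $\theta$ with the map induced by $\FF[[a_X]]\to\calo$. It sends each $f_i$ to zero and hence vanishes on $\mathfrak a$.

{\bf Step 3: the free subfamily.} Write $\overline\theta(\rho(y))=b_yT^{d_y}S^{e_y}$ for $y\in Y$. Let $\pi:\FF[[a_Y]]\to\calo$ be the local homomorphism with $\pi(a_y)=b_y$. By Proposition~\ref{pp:model} and the freeness of $\RB(Y)$, we have
\begin{equation}
\overline\theta(\rho(g))=\pi(\widehat g)\,T^dS^e
\label{eq:compare}
\end{equation}
for every homogeneous $g\in\RB(Y)$ of degree $(d,e)$.

By (\ref{eq:gen}) and Eq.~(\ref{eq:compare}), the class of $a_x$ in $\calo$ is $\pi(\widehat{h_x})$. These classes generate the maximal ideal of $\calo$. Both rings are complete with residue field $\FF$, so $\pi$ is surjective. By Lemma~\ref{lem:coord} applied to $\ker\pi$, there is $Z\subseteq Y$ with $|Z|=n-m$ such that $\pi$ is injective on $\FF[[a_Z]]$. But $\pi(\widehat{g_Z})=0$ by (\ref{eq:rel}) and Eq.~(\ref{eq:compare}). This contradicts (\ref{eq:nonzero}).
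\smallskip

(\ref{it:par}). Suppose that $Z$ satisfies a nonzero homogeneous relation $g_Z$. Carry out the construction above with $Y=Z$. In Step 1, replace (\ref{eq:gen}) by the identities which express that a power of each $x\in X$ lies in the Rota-Baxter ideal generated by $\mathfrak a$ and $\rho(Z)$. We obtain $\pi:\FF[[a_Z]]\to\calo$ with $\dim\calo\geq n-m$, such that $\widehat{g_Z}$ is a nonzero element of $\ker\pi$.

Let $J$ be the ideal of $\calo$ generated by the $b_z$, $z\in Z$. It is closed and stable under $\tau$, so $\bigoplus J\,T^dS^e$ is a Rota-Baxter ideal of $\cala(\calo)$. By Eq.~(\ref{eq:prod}), the coefficient of $\overline\theta(x^N)$ is a power of the class of $a_x$. So $J$ contains a power of each of these classes. Therefore $\calo/J$ is finite dimensional, and $\calo$ is a finite module over $\FF[[a_Z]]/\ker\pi$. This gives $\dim\calo<|Z|=n-m$, a contradiction. \qed

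\subsection{The commutative case}

The symbols $T$ and $S$ were the only reason for requiring homogeneous relations. They are not needed for commutative algebras of nonzero weight.

Let $\CRB(X)$ be the free commutative Rota-Baxter algebra on $X$. By~\cite{Ca,GK}, over any commutative unitary base ring it has a basis consisting of the words
\begin{equation}
w_0\lc w_1\lc\cdots\lc w_r\rc\cdots\rc\rc,\qquad r\geq0,
\label{eq:cword}
\end{equation}
where the $w_i$ are commutative monomials in $X$, possibly empty, and $w_r$ is not empty.

\begin{theorem}
Let $\lambda\neq0$. Let $A$ be a commutative Rota-Baxter $\bfk$-algebra of weight $\lambda$ defined by $n$ generators and $m<n$ arbitrary relations. Then every finite generating family of $A$ contains $n-m$ elements that freely generate a free commutative Rota-Baxter algebra.
\label{thm:comm}
\end{theorem}

\begin{proof}
Over a finite field, replace $\cala(\calo)$ by the maximal ideal $\frakm$ of $\calo$, with its own product and the operator $\lambda\sum_{i\geq1}\tau^i$. By the computation in Proposition~\ref{pp:model}, this is a commutative Rota-Baxter algebra of weight $\lambda$. The assignment $x\mapsto a_x$ now gives a series $\widehat g\in\FF[[a_X]]$ for every $g\in\CRB(X)$.

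The series of the word (\ref{eq:cword}) is
$$\lambda^r\sum_{0<i_1<\dots<i_r}w_0(a)\,w_1(a)^{q^{i_1}}\cdots w_r(a)^{q^{i_r}}.$$
Since $w_r$ is not empty, this series has a unique monomial of lowest total degree, namely $\prod_iw_i(a)^{q^i}$. Given finitely many words, let $q$ exceed all exponents in their monomials $w_i$. Then these lowest monomials are distinct, by the uniqueness of expansions in base $q$. Hence the series of the words are linearly independent.

So Theorem~\ref{thm:detect} holds for every nonzero $g\in\CRB(X)$. The three steps in the proof of Theorem~\ref{thm:main}.(\ref{it:gen}) now apply, with all references to degrees and to $T$ and $S$ omitted.
\end{proof}

\section{Dendriform algebras and associative algebras}
\label{sec:dend}

\subsection{Free algebras inside free Rota-Baxter algebras}

For the axioms of dendriform dialgebras and trialgebras we refer to~\cite{Lo,LR}. We need only the following facts. A Rota-Baxter algebra of weight zero is a dendriform dialgebra under
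$$u\prec v=uR(v),\qquad u\succ v=R(u)v.$$
A Rota-Baxter algebra of weight one is a dendriform trialgebra under these two operations and its own product~\cite{Ag,EF}.

Let $\calv$ be the category of associative algebras, of dendriform dialgebras or of dendriform trialgebras. Take $\lambda=0$ for dialgebras and $\lambda=1$ otherwise. Let $\calv(X)$ be the free object on $X$, and let
$$\iota:\calv(X)\to\RB(X)$$
be the morphism in $\calv$ that extends the identity map of $X$.

\begin{theorem} {\bf (Ebrahimi-Fard and Guo~\cite[\S4]{EG})}
The map $\iota$ is injective.
\label{thm:embed}
\end{theorem}

For associative algebras this is contained in Theorem~\ref{thm:basis}. For dialgebras, \cite{EG} proves that the map is injective even after passing to the quotient of $\RB(X)$ in which products of elements of $X$ are zero.

Give each $x\in X$ a positive integer degree $d_x$. This defines a grading on $\calv(X)$.

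\begin{theorem}
Let $D$ be an associative algebra, a dendriform dialgebra or a dendriform trialgebra over $\bfk$, defined by $n$ generators of positive degrees and $m<n$ homogeneous relations. Then every finite generating family of homogeneous elements of $D$ contains a free subfamily of $n-m$ elements. In particular, some $n-m$ of the given generators freely generate a free subalgebra.
\label{thm:dend}
\end{theorem}

\subsection{The proof of Theorem~\ref{thm:dend}}

We first choose degrees in $\RB(X)$ for which $\iota$ preserves homogeneity.

\subsubsection{The associative and trialgebra cases}
Here $\epsilon=0$. Give $x$ the degree $(d_x,0)$. Then $\iota$ sends an element of degree $d$ to an element of degree $(d,0)$.

\subsubsection{The dialgebra case}
Here $\epsilon=1$. Give $x$ the degree $(d_x,d_x-1)$. Each of the operations $\prec$ and $\succ$ introduces one pair of brackets. By induction, $\iota$ sends an element of degree $d$ to an element of degree $(d,d-1)$.

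\subsubsection{The enveloping algebra}
Let $D=\calv(X)/(f_1,\dots,f_m)$. Let $U$ be the quotient of $\RB(X)$ by the Rota-Baxter ideal generated by $\iota(f_1),\dots,\iota(f_m)$. Then $\iota$ induces a morphism $j:D\to U$ in $\calv$. The pair $(U,j)$ is the universal enveloping Rota-Baxter algebra of $D$ in the sense of~\cite[\S3]{EG}.

Let $Y$ be a finite homogeneous generating family of $D$. Then $j(Y)$ is homogeneous. It generates $U$, because the subalgebra that it generates contains the image of $X$. By Theorem~\ref{thm:main}.(\ref{it:gen}), there is $Z\subseteq Y$ with $|Z|=n-m$ such that $\RB(Z)\to U$ is injective. By Theorem~\ref{thm:embed}, the composition
$$\calv(Z)\longrightarrow\RB(Z)\longrightarrow U$$
is injective. This composition factors through $D$. Hence $\calv(Z)\to D$ is injective. \qed

\subsection{Applications}

In the associative case there is a simple way to recognize free families. It says that a homogeneous system of parameters of the expected size is free.

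\begin{coro}
Let $D$ be an associative algebra defined by $n$ generators of positive degrees and $m<n$ homogeneous relations. Let $Z$ be a family of $n-m$ homogeneous elements such that $D/(Z)$ is finite dimensional. Then $Z$ freely generates a free subalgebra of $D$.
\end{coro}

\begin{proof}
The positively graded algebra $D/(Z)$ is nilpotent. So Theorem~\ref{thm:main}.(\ref{it:par}) applies to the family $j(Z)$ in $U$, and we conclude as in the proof of Theorem~\ref{thm:dend}.
\end{proof}

The enveloping algebra of a Lie superalgebra, or of a restricted Lie algebra, may have zero divisors. This is no obstacle to our method.

\begin{coro}
Let $\mathfrak g$ be a restricted Lie algebra, or a Lie superalgebra over a field of characteristic other than $2$ and $3$. If $\mathfrak g$ is defined by $n$ generators of positive degrees and $m<n$ homogeneous relations, then some $n-m$ of the generators are free.
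\end{coro}

\begin{proof}
The restricted enveloping algebra, respectively the universal enveloping algebra, of $\mathfrak g$ is the associative algebra with the same generators and relations. By Theorem~\ref{thm:dend}, a set $Z$ of $n-m$ generators is free in it. By the Poincar\'e-Birkhoff-Witt theorem, the free restricted Lie algebra, respectively the free Lie superalgebra, on $Z$ embeds in the free associative algebra on $Z$. So $Z$ is free in $\mathfrak g$.
\end{proof}

Finally we give an application in which the relations are automatically homogeneous.

\begin{coro}
Let $W$ be a wedge of $n$ spheres of dimensions at least two. Let $C$ be obtained by attaching to $W$ a collection of $m<n$ cells of dimensions at least three. For every field $\bfk$ there is a wedge $W'\subseteq W$ of $n-m$ of the spheres such that the map on loop space homology
$$H_*(\Omega W';\bfk)\longrightarrow H_*(\Omega C;\bfk)$$
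is injective.
\end{coro}

\begin{proof}
By the theorem of Adams and Hilton~\cite{AH}, $H_*(\Omega C;\bfk)$ is the homology of a unitary differential graded algebra
$$\bfk\langle x_1,\dots,x_n,t_1,\dots,t_m\rangle,\qquad \partial x_i=0,\quad \partial t_i=f_i\in\bfk\langle x_1,\dots,x_n\rangle.$$
Here the $x_i$ and $f_i$ are homogeneous of positive degrees. The inclusion of a wedge of some of the spheres corresponds to the inclusion of the subalgebra generated by their $x_i$.

The differential lowers the number of letters $t_i$ by one. So the boundaries that lie in $\bfk\langle x_1,\dots,x_n\rangle$ form the ideal $(f_1,\dots,f_m)$. Therefore $\bfk\langle x_1,\dots,x_n\rangle/(f_1,\dots,f_m)$ embeds in $H_*(\Omega C;\bfk)$. Applying Theorem~\ref{thm:dend} to the part of positive degree of this algebra gives the result.
\end{proof}

\end{document}
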